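\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{ThC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\aff}{\mathbb A}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ci}{\mathcal C^\infty}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}

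\begin{document}

\title{Flat families over singular smooth curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every relative supermanifold over a locally finitely generated smooth superspace of formal dimension at most one is flat. In particular, $\Ci(\R^{1+n})$ is a flat $\Ci(\R)$-module. This settles the remaining case of the flatness problem for smooth submersions, whose answer is negative in higher base dimension. We also show that a Fr\'echet module over $\Ci(\R)$ is flat if multiplication by $t-c$ is injective with closed range, locally uniformly in $c$. Every Fr\'echet module has flat dimension at most one, and $\Ci(\R)$ has weak global dimension two. These results rest on a factorisation theorem for smooth families in closed submodules of $\Ci(\R)^q$.
\end{abstract}

\maketitle

\section{Introduction}

In algebraic geometry, the morphisms that deserve to be called families are the flat ones. Two facts make this notion usable: smooth morphisms are flat, and over a regular curve, a module is flat as soon as it has no torsion.

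Alldridge, Hilgert, and Wurzbacher \cite{ahw} have built a category of \emph{locally finitely generated} superspaces as a counterpart, in differential supergeometry, of schemes locally of finite type. Relative supermanifolds take the place of smooth morphisms. Locally, such a superspace $S$ is cut out of $\aff^{p|q}$ by a \emph{tidy} ideal, which in the smooth case means a closed one. Its local rings need not be Noetherian, and the first of the two facts was unknown even for the projection $\R^2\to\R$. In this article, we establish versions of both over a base of dimension one. By the \emph{formal dimension} of $S$ at $s$, we mean the Krull dimension of $\cO_{S,s}/\mathfrak m_{S,s}^\infty$.

\begin{ThA}
Let $S$ be a locally finitely generated smooth superspace, of formal dimension at most one at every point. Then every relative supermanifold over $S$ is flat. Moreover, the products $S\times\aff^{n|m}$ require no tidying: the ideal generated by the local equations of $S$ is already tidy.
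\end{ThA}

Admissible bases include the supermanifolds of dimension $1|q$, all closed subsets of the line with their rings of Whitney functions, nodal and cuspidal curves, and all Weil thickenings of these. For $S=\aff^1$, the theorem says that every submersion onto a curve is flat.

Torsion-freeness does not imply flatness over $\Ci(\R)$, see Example~\ref{ex:cube}. A uniform version of it does. We write $t$ for the coordinate function of $\R$.

\begin{ThB}
Let $\M$ be a Fr\'echet module over $\Ci(\R)$. Suppose that for every continuous seminorm $|\cdot|$ on $\M$ and every $R>0$, there is a continuous seminorm $|\cdot|'$ such that
\[
|v|\le|(t-c)v|'\quad\text{for all }v\in\M,\ c\in[-R,R].
\]
Then $\M$ is a flat $\Ci(\R)$-module.
\end{ThB}

Here and throughout, flatness refers to the ordinary, uncompleted tensor product. Theorem B applies to families with singular fibres. For instance, a Morse function is flat if and only if it has no local extremum (Corollary~\ref{cor:morse}). For arbitrary Fr\'echet modules, we obtain the following.

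\begin{ThC}
Every Fr\'echet module over $\Ci(\R)$ has flat dimension at most one. Closed submodules of flat Fr\'echet modules are flat; in particular, so are all closed ideals. The weak global dimension of $\Ci(\R)$ is two.
\end{ThC}

\smallskip\noindent
Let us describe what was known. Malgrange \cite{malgrange} proved that smooth germs are flat over analytic germs. Whether the projection $\R^{p+n}\to\R^p$ is flat for the rings of smooth functions on both sides was recorded as open by Steffens \cite{steffens}, in connection with derived $\Ci$-geometry. According to Ref.~\cite{zeng}, discussions of the one-dimensional case go back to 2009. Zeng \cite{zeng} has recently shown that the answer is negative for $p\ge3$, and reports a counterexample for $p=2$ as well. For $p=1$, Ref.~\cite{zeng} obtains the case of principal ideals, shows that flatness would force a uniform bound on the number of relations needed, and leaves the question open. In view of these counterexamples, the bound on the dimension in Theorem A cannot be raised.

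Flatness asks that a smooth family of relations among $q$ functions be a combination of finitely many fixed relations. The difficulty is that the $q$ functions may vanish to infinite order on an arbitrary closed set, with no control nearby. We prove that a smooth family in \emph{any} closed submodule of $\Ci(\R)^q$ is a combination of $N$ elements of that submodule, where $N$ depends only on $q$ (Theorem~\ref{th:fact}).

The proof is quantitative. We lose as many derivatives as is convenient, but never let the number of generators depend on the order of differentiability. The line is cut into intervals on which the family is close to a polynomial. On each of them, we eliminate one coordinate, at the cost of a polynomial denominator of high degree. The main point is that this denominator can be removed one complex root at a time, \emph{without adding generators} (Proposition~\ref{prop:root}). The choice of intervals follows Fefferman--Phong \cite{fp} and Bony \cite{bony}, who used it for sums of squares. Complex roots of smooth functions are treated in the spirit of Nirenberg \cite{nirenberg}. Theorem B uses, in addition, Fefferman's finiteness principle \cite{fefferman,fl}.

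\medskip\noindent
The article is arranged as follows. Section~\ref{sec:div} contains the division lemmas, and Section~\ref{sec:fact} the factorisation theorem. In Section~\ref{sec:frechet}, we deduce Theorem C and then Theorem B. In Section~\ref{sec:super}, we prove Theorem A and apply the criterion to morphisms with values in the line.

\section{Division on the line}\label{sec:div}

In this section, we fix notation and study division by $x-z$, with estimates uniform in the complex number $z$. We let $\A:=\Ci(\R,\K)$, where $\K=\R$ or $\C$. Until the end of the proof of Proposition~\ref{prop:quant}, we take $\K=\C$.

\subsection{Factorisations}

Let $E$ be a Fr\'echet space with a chosen continuous seminorm $|\cdot|$. On tuples and matrices, we take the maximum over the entries. For a smooth function $f$ with scalar or vector values, put
\[
\|f\|_{m,I}:=\max_{j\le m}\,\sup_I|f^{(j)}|,\qquad\|f\|_m:=\|f\|_{m,\R},\qquad I_r:=[-r,r].
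\]

\begin{definition}[factorisations]
Let $\Gamma\subseteq\A^q$ be a closed submodule. We denote by $\Gamma(E)$ the set of all $B\in\Ci(\R,E)^q$ such that $\lambda B\in\Gamma$ for every $\lambda\in E'$. A \emph{factorisation of length $N$} of $B$ is an identity $B=GH$, where $G$ is a $q\times N$ matrix with columns in $\Gamma$ and $H\in\Ci(\R,E)^N$. It is \emph{supported in $I$} if $G$ and $H$ vanish outside $I$. It is \emph{$(m,K)$-bounded} if $\|G\|_m,\|H\|_m\le K$.
\end{definition}

Factorisations are added by concatenation, and lengthened by inserting zeros. An $(m,K)$-bounded factorisation of $B$ yields an $(m,\kappa K)$-bounded one of $\kappa^2B$. They are glued by means of the following lemma.

\begin{lemma}[partitions]\label{lem:part}
Let $\Omega\subseteq\R$ be open. Let $\varrho:\Omega\to(0,\frac1{100}]$ be $\frac1{100}$-Lipschitz, with $\varrho\le\frac1{100}\dist(\cdot,\R\setminus\Omega)$. There are points $x_i\in\Omega$ and a smooth partition of unity $(\chi_i)$ on $\Omega$ such that, with $r_i:=\varrho(x_i)$,
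\[
\supp\chi_i\subseteq[x_i-r_i,x_i+r_i],\qquad|\chi_i^{(j)}|\le C_jr_i^{-j},
\]
where the $C_j$ are absolute constants. The intervals $J_i:=[x_i-2r_i,x_i+2r_i]$ are locally finite in $\Omega$ and fall into five classes, each consisting of disjoint intervals.
\end{lemma}

\begin{proof}
On a component of $\Omega$, the map $x\mapsto x+\varrho(x)$ is an increasing homeomorphism without fixed points. Let $(x_i)_{i\in\mathbb Z}$ be an orbit. Then $|r_{i+1}/r_i-1|\le\frac1{100}$. Let $\phi_i$ be a rescaled copy of a fixed smooth step function, rising from $0$ to $1$ on the middle third of $[x_{i-1},x_i]$, and put $\chi_i:=\phi_i-\phi_{i+1}$. Since $x_{i+5}-x_i>4.9\,r_i>2r_i+2r_{i+5}$, the residues of $i$ modulo five define the classes.
\end{proof}

Suppose that $B$ vanishes outside $\Omega$, and that $\chi_iB=G_iH_i$ are factorisations of length $N$, supported in $J_i$. Sum the $G_i$, and separately the $H_i$, over each class. If these sums converge in $\Ci$, we obtain a factorisation of $B$ of length $5N$. It is $(m,K)$-bounded if all the pieces are. We refer to this as \emph{gluing}.

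\subsection{Complex roots}

Call $z\in\C$ \emph{admissible} if $\xi:=\operatorname{Re}z\in I_3$ and $\tau:=|\operatorname{Im}z|\le1$. Given an order $n\ge1$, we define
\[
f[z]:=\sum_{j\le n}\frac{f^{(j)}(\xi)}{j!}(z-\xi)^j,\qquad D_zf:=\frac{f-f[z]}{x-z}.
\]
The function $D_zf$ is smooth; for real $z$, this is Hadamard's lemma.

\begin{lemma}[difference quotients]\label{lem:diff}
There is $C=C(n)$ such that for admissible $z$,
\[
\|D_zf\|_{n,I_4}\le C\|f\|_{n+1,I_4},\qquad\bigl|(gf)[z]-g[z]f[z]\bigr|\le C\tau^{n+1}\|g\|_{n,I_4}\|f\|_{n,I_4}.
\]
Here, $g$ is scalar, and $f$ may take values in $E$.
\end{lemma}

\begin{proof}
Let $T$ be the Taylor polynomial of $f$ of order $n$ at $\xi$, so that $f[z]=T(z)$. The polynomial $(T-T(z))/(x-z)$ has coefficients bounded by $C\|f\|_{n,I_4}$. The $j$th derivative of $f-T$ is at most $C|x-\xi|^{n+1-j}\|f\|_{n+1,I_4}$, and $|x-z|\ge|x-\xi|$. The Leibniz rule gives the first estimate. The difference in the second consists of the terms of degree greater than $n$ in a product of two Taylor polynomials.
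\end{proof}

A polynomial, or a tuple of polynomials, is called \emph{normalised} if its largest coefficient has modulus one. We need the following uniform version of the preparation theorem in one variable.

\begin{lemma}[preparation]\label{lem:prep}
Given $k$ and $\mu$, let $\nu:=\mu+k+1$. There are $\varepsilon,C>0$ with the following property. Let $f\in\A$ satisfy $\|f-P\|_{\nu,I_4}\le\varepsilon$ for a normalised polynomial $P$ of degree at most $k$. Then $f=pu$, where $p$ is monic of degree at most $k$ with admissible roots, $u\in\A$ has no zero in $I_2$, and $\|1/u\|_{\mu,I_2}\le C$.
\end{lemma}

\begin{proof}
By compactness, it suffices to treat a sequence $f_l$ that converges in $\|\cdot\|_{\nu,I_4}$ to a polynomial $P\ne0$ of degree at most $k$, and to find such decompositions for large $l$, with a bound independent of $l$. We use induction on $k$. If $P$ has no zero in $I_2$, take $p=1$.

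Otherwise, let $\xi\in I_2$ be a zero, and use the order $n=\nu-1\ge k$. The continuous functions $z\mapsto f_l[z]$ converge to $P$ uniformly on a disc around $\xi$. The winding number of $P$ on small circles around $\xi$ is positive. Hence, for large $l$, there are $z_l\to\xi$ with $f_l[z_l]=0$. By Lemma~\ref{lem:diff},
\[
\frac{f_l}{x-z_l}=D_{z_l}(f_l-P)+D_{z_l}P\longrightarrow\frac P{x-\xi}
\]
in $\|\cdot\|_{\nu-1,I_4}$, and the inductive hypothesis applies.
\end{proof}

The next proposition is the step at which we use that there is only one variable.

\begin{proposition}[removal of a linear factor]\label{prop:root}
Given $m,N,q$, and $K$, there is $K'$ with the following property. Let $z$ be admissible and $B\in\Gamma(E)$, with $\|B\|_{2m+2}\le K$. Suppose that $(x-z)B$ has a $(2m+2,K)$-bounded factorisation of length $N$, supported in $I_2$. Then $B$ has an $(m,K')$-bounded factorisation of length $N$, supported in $I_2$.
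\end{proposition}

\begin{proof}
Write $(x-z)B=GH$ and use the order $n=2m+1$. We shall choose an orthogonal projection $\Pi$ of $\C^N$ and, with $\Pi^\perp:=1-\Pi$, put
\[
\tilde G:=\frac{G\Pi}{x-z}+G\Pi^\perp,\qquad\tilde H:=\Pi H+\frac{\Pi^\perp H}{x-z}.
\]
Then $\tilde G\tilde H=B$, and supports do not grow. It remains to choose $\Pi$ so that both quotients are smooth and suitably bounded, and so that the first has columns in $\Gamma$.

Let $z$ be real. Take for $\Pi$ the projection onto $V:=\{v\in\C^N\mid Gv\in(x-z)\Gamma\}$. Then $G\Pi/(x-z)=(D_zG)\Pi$ has columns in $\Gamma$. For $\lambda\in E'$, we have
\[
G\cdot\lambda H(z)=(x-z)\bigl(\lambda B-G\,D_z(\lambda H)\bigr)\in(x-z)\Gamma.
\]
Thus, $\Pi^\perp H(z)=0$, and the second quotient is $\Pi^\perp D_zH$. Lemma~\ref{lem:diff} gives the bounds.

Let $z$ be non-real, so that $1/(x-z)\in\A$. Since $(x-z)[z]=0$, two applications of Lemma~\ref{lem:diff} give $|G[z]H[z]|\le C\tau^{2m+2}$. Take for $\Pi$ the projection onto the span of the right singular vectors of $G[z]$ whose singular values are at most $\tau^{m+1}$. Then $|G[z]\Pi|\le\tau^{m+1}$, and $\Pi^\perp=L\,G[z]$ for a matrix $L$ with $|L|\le\tau^{-m-1}$. Hence, $|\Pi^\perp H[z]|\le C\tau^{m+1}$. Now
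\[
\frac{G\Pi}{x-z}=(D_zG)\Pi+\frac{G[z]\Pi}{x-z},\qquad\frac{\Pi^\perp H}{x-z}=\Pi^\perp D_zH+\frac{\Pi^\perp H[z]}{x-z}.
\]
The bounds follow from Lemma~\ref{lem:diff} and $\|1/(x-z)\|_m\le m!\,\tau^{-m-1}$.
\end{proof}

\section{Smooth families in closed modules}\label{sec:fact}

This section is concerned with the following theorem, on which all our main results depend. Define $N_0:=0$ and $N_q:=25(N_{q-1}+1)$.

\begin{theorem}[factorisation]\label{th:fact}
Let $\K=\R$ or $\C$, let $\Gamma\subseteq\A^q$ be a closed submodule, and let $E$ be a Fr\'echet space. Every $B\in\Gamma(E)$ has a factorisation of length $10N_q$. In particular, $\Gamma(E)=\Gamma\cdot\Ci(\R,E)$.
\end{theorem}

It is derived from a quantitative statement, which we prove by induction on $q$.

\begin{proposition}[bounded factorisation]\label{prop:quant}
For all $q$ and $m$, there are $\nu$ and $C$ such that the following holds for every $\Gamma\subseteq\A^q$, every $E$, and every continuous seminorm on $E$. If $B\in\Gamma(E)$ is supported in $I_1$ and $\|B\|_\nu\le1$, then $B$ has an $(m,C)$-bounded factorisation of length $N_q$, supported in $I_2$.
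\end{proposition}

The case $q=0$ is trivial. For the rest of the proof, we fix $q\ge1$ and assume the proposition for $q-1$.

\subsection{Modules with an almost polynomial element}

We say that $\Gamma$ is \emph{$(k,\nu,\varepsilon)$-regular} if $\|F-P\|_{\nu,I_4}\le\varepsilon$ for some $F\in\Gamma$ and some normalised $P\in\C[x]^q$ of degree at most $k$.

\begin{lemma}[the regular case]\label{lem:local}
For all $m$ and $k$, there are $\nu>k$ and $\varepsilon,C>0$ with the following property. If $\Gamma$ is $(k,\nu,\varepsilon)$-regular, then every $B\in\Gamma(E)$ supported in $I_1$ with $\|B\|_\nu\le1$ has an $(m,C)$-bounded factorisation of length $N_{q-1}+1$, supported in $I_2$.
\end{lemma}

\begin{proof}
Let $\mu$ be obtained from $m$ by applying the map $l\mapsto2l+2$ a total of $k$ times. Choose $\nu>\mu+k$ so large that Proposition~\ref{prop:quant} holds for $q-1$ and $\mu$ with this $\nu$. Choose $\varepsilon\le1$ as in Lemma~\ref{lem:prep}.

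Let $F$ and $P$ witness the regularity. After permuting coordinates, $P_1$ is normalised, so that $F_1=pu$ as in Lemma~\ref{lem:prep}. The elements of $\Gamma$ with vanishing first coordinate form a closed submodule $\Gamma'$ of $\A^{q-1}$, and
\[
B':=F_1B-FB_1\in\Gamma'(E).
\]
This family is supported in $I_1$, and $\|B'\|_\nu\le C$. By induction, it has a $(\mu,C)$-bounded factorisation $G'H'$ of length $N_{q-1}$, supported in $I_2$. Let $\psi$ be a fixed cutoff supported in $I_2$ and equal to one on $I_1$. Then
\[
pB=(\psi F)\,\frac{B_1}u+G'\,\frac{H'}u
\]
is a $(\mu,C)$-bounded factorisation of length $N_{q-1}+1$, supported in $I_2$. We remove the at most $k$ linear factors of $p$ in turn, by Proposition~\ref{prop:root}.
\end{proof}

Regularity is produced by dilation.

\begin{lemma}[dilation]\label{lem:dil}
Let $\nu>k$ and $0<r\le1$. Suppose that $F\in\Gamma$ satisfies $\max_{j\le k}|F^{(j)}(x_0)|\ge\kappa$, and that $|F^{(j)}|\le L$ on $[x_0-4r,x_0+4r]$ for $k<j\le\nu$. Then the pullback of $\Gamma$ under $s\mapsto x_0+rs$ is $(k,\nu,CLr/\kappa)$-regular, where $C=C(k)$.
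\end{lemma}

\begin{proof}
The Taylor polynomial of order $k$ of $F(x_0+rs)$ at $s=0$ has a coefficient of modulus at least $\kappa r^k/k!$. The remainder is at most $CLr^{k+1}$ in $\|\cdot\|_{\nu,I_4}$. Divide by the largest coefficient.
\end{proof}

\subsection{The general case}

Let $Z$ be the closed set of points at which all elements of $\Gamma$ vanish to infinite order.

\begin{proof}[Proof of Proposition~\ref{prop:quant}]
\emph{Step 1.} We first assume that $\supp B\cap Z=\varnothing$, and obtain the assertion with the length $5(N_{q-1}+1)$.

Let $M:=2m+2$, and take $\nu\ge M$ and $\varepsilon$ from Lemma~\ref{lem:local} for $m$ and $k=M-1$. Assume $\|B\|_\nu\le1$ and put
\[
\delta(x):=\max_{j<M}|B^{(j)}(x)|^{1/(M-j)}\in[0,1].
\]
Since $|B^{(M)}|\le1$, Taylor's formula gives, for $j<M$,
\[
|B^{(j)}(x+h)|\le\sum_{l=0}^{M-j}\delta(x)^{M-j-l}\frac{|h|^l}{l!}\le(\delta(x)+|h|)^{M-j}.
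\]
Thus, $\delta$ is $1$-Lipschitz. Fix $\theta\le\frac1{100}$ with $C(M-1)\theta\le\varepsilon$, where $C(\cdot)$ is the constant of Lemma~\ref{lem:dil}. Let $\delta_0\in(0,1]$ be a number to be chosen later. We apply Lemma~\ref{lem:part} with $\Omega=\R$ and $\varrho=\theta\max(\delta,\delta_0)$, and write $r_i=\theta\sigma_i$. Only finitely many $\chi_iB$ are non-zero, and we discard the others.

Let $\Gamma_i$ be the pullback of $\Gamma$ under $s\mapsto x_i+r_is$, and put
\[
B_i(s):=\sigma_i^{-M}(\chi_iB)(x_i+r_is).
\]
Then $B_i\in\Gamma_i(E)$ is supported in $I_1$. On $\supp\chi_i$, we have $|B^{(j)}|\le(2\sigma_i)^{M-j}$ for $j<M$. Moreover, $r_i^j\sigma_i^{-M}\le1$ for $j\ge M$. Hence, for every $n$,
\begin{equation}\label{eq:resc}
\|B_i\|_n\le C(n,M)\max(1,\|B\|_n).
\end{equation}
An $(m,K)$-bounded factorisation of $B_i$ supported in $I_2$ gives a factorisation of $\chi_iB$ supported in $J_i$, if we multiply both factors by $\sigma_i^{m+1}$. The latter is $(m,K')$-bounded for
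\begin{equation}\label{eq:back}
K'=K\sigma_i^{m+1}r_i^{-m}=K\theta^{-m}\sigma_i.
\end{equation}

Suppose that $\sigma_i=\delta(x_i)$. By the Hahn--Banach theorem, there is $\lambda\in E'$, dominated by $|\cdot|$, such that $F(s):=\sigma_i^{-M}\lambda B(x_i+\sigma_is)$ satisfies $\max_{j<M}|F^{(j)}(0)|=1$. Also, $|F^{(j)}|\le1$ for $M\le j\le\nu$. By Lemma~\ref{lem:dil} with $r=\theta$, the module $\Gamma_i$ is $(M-1,\nu,\varepsilon)$-regular. Lemma~\ref{lem:local} and \eqref{eq:resc}, \eqref{eq:back} give an $(m,C)$-bounded factorisation of $\chi_iB$ of length $N_{q-1}+1$. Here, $C$ depends only on $m$ and $q$.

In the remaining case, $\sigma_i=\delta_0$. Let $Y$ be a compact neighbourhood of $\supp B$ that is disjoint from $Z$. For small $\delta_0$, we have $x_i\in Y$. By compactness, there are $k_*$, $\kappa>0$, and finitely many $F\in\Gamma$, such that at every $x\in Y$, one of them satisfies $\max_{j\le k_*}|F^{(j)}(x)|\ge\kappa$. Take $\nu_*$ and $\varepsilon_*$ from Lemma~\ref{lem:local} for $m$ and $k_*$. By Lemma~\ref{lem:dil}, all the $\Gamma_i$ in question are $(k_*,\nu_*,\varepsilon_*)$-regular once $\delta_0$ is small. By \eqref{eq:resc} with $n=\nu_*$, each $B_i$ then has an $(m,K_*)$-bounded factorisation of length $N_{q-1}+1$. The constant $K_*$ depends on $\Gamma$ and $B$, but not on $\delta_0$ or $i$. We choose $\delta_0$ so small that, in addition, $K_*\theta^{-m}\delta_0\le1$. By \eqref{eq:back}, $\chi_iB$ has an $(m,1)$-bounded factorisation.

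Gluing the finitely many pieces completes Step 1.

\emph{Step 2.} Now let $B$ be arbitrary. It vanishes to infinite order on $Z$, because every $\lambda B$ does. Apply Lemma~\ref{lem:part} with $\Omega=\R\setminus Z$ and $\varrho=\frac1{100}\min(1,\dist(\cdot,Z))$, again discarding those $i$ for which $\chi_iB=0$. For each $\eta>0$, only finitely many of the remaining $r_i$ exceed $\eta$.

Choose increasing seminorms $|\cdot|_l$, $l\ge m$, that define the topology of $E$, with $|\cdot|_m=|\cdot|$. Let $\nu_l\ge2l+2$ be an order for which Step 1 holds with $l$ in place of $m$. We take $\nu:=\nu_m$. Put $B_i(s):=(\chi_iB)(x_i+r_is)$. Measuring with $|\cdot|_l$, we have
\[
\|B_i\|_{\nu_l}\le C(l,q)\,r_i^{2l+2}\|B\|_{\nu_l}.
\]
This is clear if $r_i=\frac1{100}$. Otherwise, it follows from Taylor's formula at a point of $Z$ nearest to $x_i$. Step 1 applies to $B_i$. So for each $l\ge m$, there is a factorisation $\chi_iB=G_iH_i$ of length $5(N_{q-1}+1)$, supported in $J_i$, such that
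\[
\|G_i\|_l,\ \|H_i\|_l\le K_l\,r_i,
\]
where $H_i$ is measured with $|\cdot|_l$. The constant $K_l$ is independent of $i$, and $K_m$ depends only on $m$ and $q$.

For each $i$, use this factorisation with $l=l(i)$, where $l(i)\to\infty$ as $r_i\to0$, so slowly that $K_{l(i)}r_i\le r_i^{1/2}$ whenever $l(i)>m$. Then $G_i$ and $H_i$ tend to zero in every seminorm. Within each class, their supports are disjoint, so that the sums converge in $\Ci$. The columns of the limits lie in $\Gamma$, as $\Gamma$ is closed. Gluing gives a factorisation of length $N_q$, supported in $I_2$, which is $(m,\max(1,K_m))$-bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fact}]
Let $\K=\C$. Apply Lemma~\ref{lem:part} with $\Omega=\R$ and $\varrho=\frac1{100}$, and Proposition~\ref{prop:quant} to each rescaled $\chi_iB$. The sums that occur in gluing are locally finite, so we obtain a factorisation of length $5N_q$. For $\K=\R$, complexify $\Gamma$ and $E$, and write $B=\operatorname{Re}G\operatorname{Re}H-\operatorname{Im}G\operatorname{Im}H$.
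\end{proof}

\section{Flat Fr\'echet modules}\label{sec:frechet}

We now draw the homological consequences. A \emph{Fr\'echet module} is a Fr\'echet space with a jointly continuous, unital action of $\A$. We use the equational criterion \cite[Theorem 4.24]{lam}: a module $\M$ is flat if and only if, for every row $a\in\A^q$, the kernel of $a:\M^q\to\M$ equals $\Gamma\cdot\M$, where $\Gamma$ is the kernel of $a:\A^q\to\A$.

\subsection{Flat dimension}

\begin{proposition}[spaces of smooth families]\label{prop:free}
For every Fr\'echet space $E$, the $\A$-module $\Ci(\R,E)$ is flat. In particular, $\Ci(\R^{1+n})$ is flat over $\Ci(\R)$.
\end{proposition}

\begin{proof}
The kernel $\Gamma$ of a row $a$ is closed. If $aB=0$, then $B\in\Gamma(E)$, and Theorem~\ref{th:fact} applies. For the second statement, take $E=\Ci(\R^n)$.
\end{proof}

For a Fr\'echet module $\M$, we have $\Ci(\R,\M)=\A\mathbin{\widehat\otimes}_\pi\M$ \cite[Chapters 44, 50]{treves}. Thus, the action extends to a continuous surjection
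\[
\ev:\Ci(\R,\M)\to\M,\qquad f\otimes v\mapsto f(t)v.
\]
We write $f(t)$ for the action of $f$ on $\M$, and reserve $x$ for the argument of a function. The map $\ev$ is $\A$-linear if $\A$ acts on the source by multiplication in $x$. Let $\Delta f(t,x):=(f(t)-f(x))/(t-x)$.

\begin{proof}[Proof of Theorem C]
We use the standard resolution of the functional calculus, compare Ref.~\cite{taylor}:
\begin{equation}\label{eq:koszul}
0\longrightarrow\Ci(\R,\M)\xrightarrow{\ T\ }\Ci(\R,\M)\xrightarrow{\ \ev\ }\M\longrightarrow0,\qquad(Tw)(x):=(t-x)w(x).
\end{equation}
To verify exactness, note that $\Delta:\A\to\A\mathbin{\widehat\otimes}_\pi\A$ is continuous. Hence, the formula $U(f\otimes v)(x):=\Delta f(t,x)v$ defines a continuous operator on $\Ci(\R,\M)$. On elementary tensors, and so in general, we have $\ev T=0$, $UTw=-w$, and $TUw=\ev(w)-w$, where $\ev(w)$ is read as a constant function.

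By Proposition~\ref{prop:free}, \eqref{eq:koszul} is a flat resolution, so the flat dimension of $\M$ is at most one. If $\M$ is flat and $\mathcal N\subseteq\M$ is a closed submodule, then
\[
\operatorname{Tor}_1(-,\mathcal N)\cong\operatorname{Tor}_2(-,\M/\mathcal N)=0.
\]
In particular, the kernel of any matrix over $\A$ is flat. So finitely presented modules have flat dimension at most two, and by passage to filtered colimits, all modules do.

Finally, let $\rho\in\A$ have the zero set $(-\infty,0]$. If the ideal $\rho\A$ were flat, its localisation at $0$ would be free of rank one. But the germ of $\rho$ is a zero divisor. Hence, $\A/\rho\A$ has flat dimension two.
\end{proof}

\subsection{Uniformly torsion-free modules}

In this subsection, $\M$ satisfies the hypothesis of Theorem B. We may take $\K=\R$, since a complex module is a direct summand of the complexification of the underlying real module. Let $|\cdot|_m$ be increasing seminorms defining the topology. The operators $t-c$ are injective and have closed range.

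Fix a row $a\in\A^q$, with kernels $\Gamma\subseteq\A^q$ and $\cR\subseteq\M^q$, and a number $R>1$. Constants may depend on $\M$, $q$, and $R$. A \emph{factorisation} of $v\in\M^q$ is now an identity $v=GH$, where $G$ has columns in $\Gamma$ and $H\in\M^N$. It is \emph{$(m,K)$-bounded} if $\|G\|_m,|H|_m\le K$.

We first have to find enough elements of $\Gamma$. To that end, we use two known results. Here, a \emph{jet module} at $x$ is a submodule of the module of $k$-jets at $x$ of $\R^q$-valued functions, and $I$ is a bounded open interval.

\begin{itemize}
\item[(F)] \emph{The finiteness principle} \cite{fefferman,fl}. There are $k^\#$ and $C$, depending only on $k$, $q$, and $I$, with the following property. For each $x\in I$, let $\mathcal H_x$ be a coset of a jet module. Suppose that for each $Y\subseteq I$ with at most $k^\#$ elements, there is a smooth $F^Y$ with $\|F^Y\|_{k+2}\le1$ whose $k$-jet lies in $\mathcal H_x$ for all $x\in Y$. Then there is $F\in\mathcal C^k(\R)^q$ with $\|F\|_k\le C$ whose $k$-jet lies in $\mathcal H_x$ for all $x\in I$. (The published versions are sharper.)
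\item[(W)] \emph{Whitney's spectral theorem} \cite[Chapter II]{malgrange}. A function lies in the closure of a submodule of $\mathcal C^k(I)^q$ if, at every point, its $k$-jet is that of an element of the submodule.
\end{itemize}

\begin{lemma}[smooth relations with a given value]\label{lem:sec}
For every $m$, there are $m'$ and $C$ with the following property. Let $B\in\cR$ with $|B|_{m'}\le1$, and $c\in I_R$. Let $\zeta\in\M'$ satisfy $|\zeta|\le|\cdot|_m$ and $\zeta\circ(t-c)=0$. Then $\zeta(B)$ lies in the closure of
\[
\{\gamma(c)\mid\gamma\in\Gamma,\ \|\gamma\|_m\le C\}\subseteq\R^q.
\]
\end{lemma}

\begin{proof}
Let $I:=(-R-1,R+1)$. For a monic polynomial $p$ with all its roots in $I$, and $\eta\in\M'$ with $\eta\circ p(t)=0$, define
\[
F_{p,\eta}(x):=\eta\bigl(\Delta p(t,x)B\bigr)\in\R[x]^q.
\]
From the definition of $\Delta$ and the product rule for it, we find
\begin{equation}\label{eq:herm}
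F_{p,\eta\circ t}\equiv xF_{p,\eta}\pmod p,\qquad F_{p_0p_1,\eta}\equiv F_{p_0,\,\eta\circ p_1(t)}\pmod{p_0}.
\end{equation}
Moreover, the hypothesis on $\M$ and the Hahn--Banach theorem show that functionals can be divided. That is, if $|\eta_0|\le|\cdot|_\mu$ and $p_1$ is monic of degree at most $d$ with roots in $I$, then $\eta_0=\eta\circ p_1(t)$ for some $\eta$ with $|\eta|\le C|\cdot|_{\mu'}$. Here, $C$ and $\mu'$ depend only on $\mu$ and $d$.

For $y\in I$, let $\mathcal N^k_y$ be the set of $k$-jets at $y$ of the $F_{p,\eta}$ with $p=(x-y)^{k+1}$. By \eqref{eq:herm} and division, it is a jet module, and truncation maps $\mathcal N_y^{k+1}$ onto $\mathcal N^k_y$. Let $\Sigma_k\subseteq\mathcal C^k(I)^q$ be the closed submodule of functions whose $k$-jet lies in $\mathcal N_y^k$ for every $y$.

Every $\jmath\in\mathcal N^k_y$ is the jet of an element of $\Sigma_k$. Indeed, let $\jmath$ be given by the functional $\eta_0$. For $Y\subseteq I$ with at most $k^\#$ elements, put $p_1:=\prod_{y'\in Y\setminus\{y\}}(x-y')^{k+1}$ and $p:=(x-y)^{k+1}p_1$, and divide $\eta_0$ by $p_1$ to obtain $\eta$. By \eqref{eq:herm}, the polynomial $F_{p,\eta}$ has the jet $\jmath$ at $y$, and its jet at each $y'\in Y$ lies in $\mathcal N^k_{y'}$. Its degree and coefficients are bounded independently of $Y$. After multiplying by a cutoff, we may apply (F), with $\mathcal H_y=\{\jmath\}$ and $\mathcal H_{y'}=\mathcal N^k_{y'}$ for $y'\neq y$. This proves the claim. It also shows that if $|\eta_0|\le|\cdot|_\mu$, then the resulting function has $\mathcal C^k$ norm at most $C$, provided that $|B|_{m'}\le1$, where $C$ and $m'$ depend only on $k$ and $\mu$.

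By the claim and (W), $\Sigma_{k+1}$ is dense in $\Sigma_k$. By the Mittag-Leffler lemma, $\Sigma_\infty:=\bigcap_k\Sigma_k$ is dense in each $\Sigma_k$. Any $F\in\Sigma_\infty$ satisfies $aF=0$ on $I$. Indeed, $F(y)=\eta(B)$ for some $\eta$ with $\eta\circ(t-y)=0$, and Hadamard's lemma gives $a(y)\eta(B)=\eta(a(t)B)=0$.

Now divide $\zeta$ by $(x-c)^m$. This gives an element of $\mathcal N^m_c$ with the value $\zeta(B)$, and hence some $F\in\Sigma_m$ with $F(c)=\zeta(B)$ and $\|F\|_{m,I}\le C$. Approximate $F$ by elements of $\Sigma_\infty$, and multiply by a fixed cutoff with compact support in $I$ that equals one on $I_R$.
\end{proof}

\begin{lemma}[approximate factorisation]\label{lem:approx}
For all $m$ and $d$, there are $m'$ and $C$ with the following property. Let $B\in\cR$ with $|B|_{m'}\le1$, and let $p$ be monic of degree $d$ with roots in $I_R$. Then $B=GH+p(t)W$, where $GH$ is an $(m,C)$-bounded factorisation of length $qd$, and $W\in\cR$ satisfies $|W|_m\le C$.
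\end{lemma}

\begin{proof}
By iteration, it suffices to treat $p=x-c$. Choose $m_2\ge m_1\ge m$ such that
\[
|v|_m\le C|(t-c)v|_{m_1},\qquad|f(t)v|_{m_1}\le C\|f\|_{m_2}|v|_{m_2}.
\]
The values at $c$ of the $\gamma\in\Gamma$ with $\|\gamma\|_{m_2}\le1$ span $\Gamma(c):=\{\gamma(c)\mid\gamma\in\Gamma\}$. Among these $\gamma$, choose $\gamma_1,\dots,\gamma_r$ whose values form a basis of $\Gamma(c)$, with determinant at least half the supremum in absolute value. Let $\ell_1,\dots,\ell_r$ be the dual basis, extended linearly to $\R^q$. By Cramer's rule, $|\ell_i(\gamma(c))|\le2\|\gamma\|_{m_2}$ for all $\gamma\in\Gamma$.

Apply Lemma~\ref{lem:sec} with $m_2$. It gives $|\zeta(\ell_iB)|\le C$ whenever $|\zeta|\le|\cdot|_{m_2}$ and $\zeta\circ(t-c)=0$. By the Hahn--Banach theorem, there are $H_i\equiv\ell_iB$ modulo $(t-c)\M$ with $|H_i|_{m_2}\le C+1$. For every $\zeta\in\M'$ that annihilates $(t-c)\M$, the same lemma gives $\zeta(B)\in\Gamma(c)$. Therefore,
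\[
\zeta\Bigl(B-\sum\nolimits_i\gamma_iH_i\Bigr)=\zeta(B)-\sum\nolimits_i\gamma_i(c)\,\ell_i(\zeta B)=0.
\]
Since $(t-c)\M$ is closed, $B-\sum_i\gamma_iH_i=(t-c)W$ for some $W$, and $|W|_m\le C$ by the choice of $m_1$ and $m_2$. Since $t-c$ is injective, $W\in\cR$.
\end{proof}

\begin{lemma}[removal of a real root]\label{lem:real}
Given $m$ and $N$, there is $m'$, and for each $K$ some $K'$, with the following property. If $c\in I_R$, $W\in\M^q$, and $(t-c)W$ has an $(m',K)$-bounded factorisation of length $N$, then $W$ has an $(m,K')$-bounded one.
\end{lemma}

\begin{proof}
Write $(t-c)W=GH$ and let $\Pi$ be the orthogonal projection onto $\ker G(c)$. The columns of $G^\flat:=G\Pi/(x-c)$ are smooth and annihilated by $a$, and $\|G^\flat\|_m\le C\|G\|_{m+1}$. As $G(c)H\in(t-c)\M^q$, we have $\Pi^\perp H=(t-c)H^\flat$ for some $H^\flat$. By the hypothesis on $\M$, we have $|H^\flat|_m\le C|H|_{m'}$, and $\Pi H^\flat=0$. Cancelling $t-c$, we obtain $W=(G^\flat+G\Pi^\perp)(\Pi H+H^\flat)$.
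\end{proof}

\begin{proof}[Proof of Theorem B]
Let $B\in\cR$. It suffices to find $w\in\Gamma(\M)$ with $\ev(w)=B$. For then $w=GH$ by Theorem~\ref{th:fact}, and $B=G\ev(H)\in\Gamma\cdot\M$. By a locally finite partition of unity, it is enough to find, for each compactly supported $\chi\in\A$, some $w\in\Gamma(\M)$ supported in $\supp\chi$ with $\ev(w)=\chi B$. Choose $R$ such that $\supp\chi\subseteq I_{R-1}$. From now on, constants may depend on $B$ and $\chi$.

Let $m(k)\ge k$ be a rapidly increasing sequence. For $k\ge1$ and $c\in I_R$, use Lemma~\ref{lem:approx} with $m=m(k)$ to write
\[
B=\xi_{k,c}+(t-c)^kW_{k,c},\qquad\xi_{k,c}=G_{k,c}H_{k,c}.
\]
We claim that there are constants $L_k$ such that, for $c,c'\in I_R$ and $k'\in\{k,k+1\}$,
\begin{equation}\label{eq:diff}
\xi_{k',c'}-\xi_{k,c}=(t-c)^kG_1H_1+(t-c')^kG_2H_2,
\end{equation}
with $(k,L_k)$-bounded factorisations $G_iH_i$ of length at most $L_k$. Indeed, let $\xi$ be the factorisation given by Lemma~\ref{lem:approx} for $m(k)$ and $p=(x-c)^k(x-c')^k$. Then $\xi-\xi_{k,c}\in(t-c)^k\M^q$ and $\xi_{k',c'}-\xi\in(t-c')^k\M^q$. Apply Lemma~\ref{lem:real} to each of them $k$ times; this is possible if $m(k)$ is large enough.

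Let $\phi$ be smooth and supported in $I_1$, with $\sum_{j\in\mathbb Z}\phi(x-j)=1$. For $c\in2^{-n}\mathbb Z$, put $\phi_{n,c}(x):=\phi(2^n(x-c))$. Let $k(n)\ge1$ be a sequence with increments $0$ or $1$, and define
\[
B_n:=\chi\sum\nolimits_c\phi_{n,c}\,\xi_{k(n),c}.
\]
Only points $c\in I_R$ contribute. We have $B_0=\ev(w_0)$ for $w_0:=\chi\sum_c\phi_{0,c}G_{k(0),c}\otimes H_{k(0),c}$. By \eqref{eq:diff} with $k=k(n)$ and $k'=k(n+1)$, we have $B_{n+1}-B_n=\ev(d_n)$, where
\[
d_n(x):=\chi(x)\sum_{c,c'}\phi_{n,c}(x)\phi_{n+1,c'}(x)\bigl[(x-c)^kG_1(x)H_1+(x-c')^kG_2(x)H_2\bigr]
\]
and the $G_i$, $H_i$ depend on $c$ and $c'$. Both $w_0$ and the $d_n$ lie in $\Gamma(\M)$. Similarly, $\chi B-B_n=\ev(e_n)$, where
\[
e_n(x):=\chi(x)\sum\nolimits_c\phi_{n,c}(x)(x-c)^kW_{k,c}.
\]
On $\supp\phi_{n,c}$, we have $|x-c|\le2^{-n}$, and the supports have bounded overlap. Hence, measuring with $|\cdot|_m$,
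\[
\|d_n\|_m+\|e_n\|_m\le L'_k\,2^{-n(k-m)}\quad\text{for }m\le k=k(n),
\]
with $L_k'$ independent of $n$ and of the choice of the sequence $k(n)$. Let $k(n)\to\infty$ so slowly that $L'_{k(n)}\le2^n$ for large $n$. Then $e_n\to0$, and $w:=w_0+\sum_nd_n$ converges in $\Ci(\R,\M)^q$. The subspace $\Gamma(\M)$ is closed, so $w\in\Gamma(\M)$, and $\ev(w)=\lim B_n=\chi B$.
\end{proof}

\begin{example}[uniformity cannot be dropped]\label{ex:cube}
Let $\M=\Ci(\R)$, with coordinate $y$, and let $t$ act as $y^3$. Each $t-c$ is injective with closed range. Put $\rho:=e^{-1/t^2}$ and $a:=(\rho\,t^{1/3},-\rho)\in\A^2$. Then $B:=(1,y)$ satisfies $aB=0$. Every $\gamma\in\Gamma$ satisfies $\gamma_2=t^{1/3}\gamma_1$, so it vanishes at $0$, whereas $B$ does not. Thus, $\M$ is not flat.
\end{example}

\section{Families of singular superspaces}\label{sec:super}

We work in the smooth categories of Ref.~\cite{ahw}, with real or complex superfunctions. For $U\subseteq\R^p$ open, let $\cO(U):=\Ci(U,\K)[\theta_1,\dots,\theta_q]$. Locally, a locally finitely generated superspace $S$ is given by a tidy graded ideal $I\subseteq\cO(U)$. By Whitney's spectral theorem, tidying amounts to taking the closure. The product $S\times\aff^{n|m}$ is defined by the tidying of the ideal generated by $I$. A relative supermanifold over $S$ is locally an open subspace of such a product. A morphism is \emph{flat} if the induced maps of stalks are.

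\subsection{Relative supermanifolds over curves}

Theorem A is the special case of the following proposition in which the hypothesis holds at all points.

\begin{proposition}[products with a curve]\label{prop:curve}
Suppose that $S$ has formal dimension at most one at $s$. Over a neighbourhood of $s$, the ideal generated by $I$ in $\aff^{p+n|q+m}$ is tidy, and $S\times\aff^{n|m}\to S$ is flat.
\end{proposition}

\begin{proof}
Odd fibre coordinates only contribute a tensor factor that is a Grassmann algebra, so let $m=0$. We may assume that $p\ge1$ and $s=0$.

First, we make $S$ finite over a line. The ring $\hat\cO:=\cO_{S,s}/\mathfrak m_{S,s}^\infty$ is finite over $\K[[x_1,\dots,x_p]]$, and its support has dimension at most one. A generic real linear form lies in none of the finitely many associated primes of dimension one. After a linear change of coordinates, $\hat\cO/x_1\hat\cO$ is therefore finite-dimensional. By Nakayama's lemma, so is $Q:=\cO_{S,s}/x_1\cO_{S,s}$. By the preparation theorem \cite[Chapter V]{malgrange}, lifts of a basis of $Q$ generate $\cO_{S,s}$ over the smooth germs in $x_1$.

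For $i\ge2$, multiplication by $x_i$ is nilpotent on $Q$. Taking the characteristic polynomial of a matrix that represents it on our generators, we find $P_i(x_1,x_i)$ in the germ of $I$, monic in $x_i$, such that $P_i(0,x_i)$ is a power of $x_i$. Replacing $P_i$ by $P_i\overline{P_i}$, we may assume that it is real. Shrink $U$ to a box $U_1\times U'$ such that $P_i\in I$, and such that the common zeros of the $P_i$ lie in $U_1\times Y$ for a compact $Y\subseteq U'$.

Let $e_1,\dots,e_d$ be the monomials in $x_2,\dots,x_p$ and the $\theta_j$ whose degree in each $x_i$ is less than that of $P_i$. Let $y$ denote the coordinates of $\R^n$. Modulo the $P_i$, every $f\in\cO(U\times\R^n)$ can be written as
\begin{equation}\label{eq:rem}
f\equiv\sum\nolimits_\alpha h_\alpha(x_1,y)\,e_\alpha
\end{equation}
with smooth $h_\alpha$. Indeed, multiplying $f$ by a cutoff in $U'$ that equals one near $Y$ does not change its class. We may then extend by zero and apply Mather's division theorem \cite{mather} successively in $x_2,\dots,x_p$.

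Identify $U_1$ with $\R$, and put
\[
\A:=\Ci(U_1,\K),\qquad E:=\Ci(\R^n,\K),\qquad\mathcal P:=\Ci(U_1,E),\qquad\mathcal S:=\cO(U)/I.
\]
By \eqref{eq:rem}, the $e_\alpha$ define a surjection $\A^d\to\mathcal S$. Its kernel $\Gamma$ is closed, since $I$ is.

Let $I_n\subseteq\cO(U\times\R^n)$ be the ideal generated by $I$. Let $f$ lie in its closure, and take $h=(h_\alpha)$ as in \eqref{eq:rem}. For each $y$, we have $f(\cdot,y)\in I$, and so $h(\cdot,y)\in\Gamma$. If $\omega$ is a continuous functional that annihilates $\Gamma$, then $\omega(\lambda h)=\lambda(\omega h)=0$ for all $\lambda\in E'$. Hence, $h\in\Gamma(E)$. By Theorem~\ref{th:fact}, $h\in\Gamma\cdot\mathcal P$, and therefore $f\in I_n$. Thus, $I_n$ is closed, which proves the first assertion.

The argument also shows that the surjection $\mathcal P^d\to\cO(U\times\R^n)/I_n$ has the kernel $\Gamma\cdot\mathcal P$. Consequently, the natural map
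\[
\mathcal S\otimes_\A\mathcal P\longrightarrow\cO(U\times\R^n)/I_n
\]
is an isomorphism. The left-hand side is flat over $\mathcal S$, by Proposition~\ref{prop:free} and base change. The stalks of $S$ and $S\times\aff^n$ are the localisations of these rings at the even elements that do not vanish at the given point, so flatness passes to them.
\end{proof}

\begin{remark}
Let $S$ be a supermanifold of dimension $p|q$. If $S\times\aff^1\to S$ is flat, then so is its base change to the underlying manifold. Together with the counterexamples recalled in the introduction, Theorem A therefore shows that all relative supermanifolds over $S$ are flat if and only if $p\le1$. We do not classify the singular bases of higher formal dimension that have this property.
\end{remark}

\subsection{Morphisms to the line}

Let $X$ be given by a tidy ideal $I\subseteq\cO(U)$, and let $\varphi:X\to\aff^1$ be a morphism. Then $\varphi^\sharp:\A\to\cO(U)/I$ is continuous. Indeed, its composite with the map to $\cO_{X,x}/\mathfrak m_{X,x}^k$ depends only on a finite jet. These maps are continuous and separate points by tidiness, so the closed graph theorem applies. Thus, $\cO(U)/I$ is a Fr\'echet module. Localising Theorems B and C, we obtain the following.

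\begin{corollary}[morphisms to the line]
Every morphism $\varphi:X\to\aff^1$, where $X$ is locally finitely generated, has flat dimension at most one on the stalks. It is flat if, locally on $X$, multiplication by $\varphi^\sharp(t)-c$ satisfies the estimate of Theorem B.
\end{corollary}

We conclude with a class of morphisms with singular fibres for which flatness can be decided. It includes the nodal degeneration $(u,v)\mapsto uv$.

\begin{corollary}[Morse functions]\label{cor:morse}
Let $X$ be a second countable manifold of positive dimension, and let $\varphi:X\to\R$ be a smooth function whose critical points, if any, are non-degenerate. Then $\Ci(X)$ is flat over $\Ci(\R)$ if and only if $\varphi$ has no local extremum.
\end{corollary}

\begin{proof}
Suppose that $\varphi$ has a local minimum at $x_0$, with value $c$. Let $\rho\in\A$ have the zero set $[c,\infty)$. Let $\psi$ be a cutoff with $\psi(x_0)=1$, supported where $\varphi\ge c$. Then $\rho(\varphi)\psi=0$. Flatness would give $\psi=\sum_j\gamma_j(\varphi)H_j$ with $\rho\gamma_j=0$. But then $\gamma_j(c)=0$, so that $\psi(x_0)=0$, a contradiction. Maxima are treated in the same way.

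Conversely, we verify the hypothesis of Theorem B. By a partition of unity, it suffices to bound $\|v\|_{\mathcal C^m}$ by $C\|f\|_{\mathcal C^{m'}}$, where $f:=(\varphi-c)v$, $|c|\le R$, and $v$ is supported in a fixed ball of a chart. Near a regular point, $\varphi$ is a coordinate, and the estimate is Hadamard's lemma.

Near a critical point that is not an extremum, the Morse lemma gives coordinates $(y,z)$ in which
\[
\varphi-c=y^2-\sigma(z),\qquad\sigma(z)=z_1^2\pm z_2^2\pm\dots+b,
\]
where $b$ ranges over a bounded set. By Whitney's theorem on even functions \cite{whitney}, we may write $f=f_0(y^2,z)+yf_1(y^2,z)$. By the open mapping theorem, the $f_i$ can be chosen so that any prescribed $\mathcal C^k$ norm on a prescribed compact set is at most $C\|f\|_{\mathcal C^{m'}}$. Hadamard's lemma gives $f_i(y^2,z)=r_i(z)+(y^2-\sigma)g_i$, where $r_i(z):=f_i(\sigma(z),z)$, and $r_i$, $g_i$ obey bounds of the same kind. Where $y^2\ne\sigma$, we have
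\[
v=g_0+yg_1+\frac{r_0+yr_1}{y^2-\sigma}.
\]
If $\sigma(z)>0$, then $f(\pm\sqrt\sigma,z)=0$, so $r_0(z)=r_1(z)=0$. Thus, the $r_i$ vanish to infinite order on $\{\sigma\ge0\}$, which is the closure of $\{\sigma>0\}$. If $\sigma(z)<0$, then $z$ lies within the distance $|\sigma(z)|^{1/2}$ of this set, as we see by moving $z_1$. So the derivatives of $r_i$ of order at most $m$ are bounded there by $C|\sigma|^{m+1}\|f\|_{\mathcal C^{m'}}$, for suitable $m'$. Since $y^2-\sigma\ge|\sigma|$, the last term in the formula for $v$ is bounded in $\mathcal C^m$. The estimate therefore holds on a dense set, and hence everywhere.
\end{proof}

\end{document}
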